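\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{A Short Proof of $L^1$ Well-posedness\\ for Semilinear Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laister and Sier\.z\k{e}ga (2020) proved that the equation $u_t=\Delta u+f(u)$ is
well-posed in $L^1(\R^n)$ when $f$ is non-decreasing and its local Lipschitz constant
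satisfies an integral condition. We give a short proof of their theorem. Uniqueness
comes from using one linear inequality twice: first to bound an arbitrary solution by
the heat flow of its initial datum, and then to bound the difference of two solutions.
Existence, continuous dependence, comparison and global existence for small data
follow from the same two bounds. The monotonicity of $f$ is not needed.
\end{abstract}

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{nhe}
u_t=\Delta u+f(u),\qquad u(0)=\phi,
\end{equation}
for data $\phi\in L^1(\R^n)$ of arbitrary sign and a locally Lipschitz source term with
$f(0)=0$. Let $L(s)$ be the Lipschitz constant of $f$ on $[-s,s]$ and let $p_F=1+2/n$.
The main theorem of Laister and Sier\.z\k{e}ga \cite[Theorems 2.2 and 2.4]{LS} states
that if $f$ is non-decreasing and
\begin{equation}\label{eq:intro}
\int_1^\infty s^{-p_F}L(s)\dee s<\infty,
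\end{equation}
then \eqref{nhe} has exactly one local solution which is continuous in $L^1$, and
bounded and classical for positive times. The existence time is uniform on bounded
sets of data. No rate is assumed for the growth of $\|u(t)\|_\infty$ as $t\to0$, and
this is what makes uniqueness difficult.

When $L(s)\le C(1+s^{p-1})$ with $p<p_F$, existence is due to Weissler \cite{W79,W80}
and uniqueness in this class to Brezis and Cazenave \cite{BC}. At the endpoint
$f(u)=|u|^{2/n}u$ existence can fail \cite{BC,CZ}, and a recent preprint of Torebek
\cite{T} shows that uniqueness fails too. For non-decreasing $f$ and non-negative
data, local existence was characterised in \cite{LRSV} by an integral condition weaker
than \eqref{eq:intro}. Fujishima, Hisa and Laister \cite{FHL} have since obtained an
analogue of the theorem of \cite{LS} in Orlicz spaces, with monotonicity required only
for comparison. Their spaces are generated by $N$-functions and so do not include
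$L^1$. We know of no earlier proof of the $L^1$ theorem other than the original one.

That proof has three stages. Particular solutions are first built by monotone
iteration and shown to satisfy $t^{n/2}\|u(t)\|_\infty\to0$. Their continuous
dependence on the data is then obtained from coupled estimates for $\|u-v\|_1$ and
$t^{n/2}\|u-v\|_\infty$. Lastly, an arbitrary solution is identified with a constructed
one by restarting it at a positive time and using the continuity of the solution map.

Here we estimate arbitrary solutions from the outset. The only tool is a linear maximum
principle, Lemma~\ref{lem:max}. Applied to $u$ and $0$, it shows that \emph{every}
solution satisfies $|u(t)|\le2\e^{t\Delta}|\phi|$ for a short time
(Proposition~\ref{prop:bound}). By \eqref{eq:intro}, $L(\|u(t)\|_\infty)$ is then
integrable at $t=0$, and the same lemma applied to two solutions gives uniqueness
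(Theorem~\ref{thm:unique}). These three short steps are the whole uniqueness proof.
They use no existence theorem, no solution map and no coupled estimates. Existence is
a separate consequence of the first bound. As a by-product, monotonicity is removed
throughout and continuous dependence holds pointwise.

The individual devices are all known. Bounds by a multiple of $\e^{t\Delta}\phi$ go
back to Weissler \cite{W81}, and were used to construct solutions in \cite{RS,LRSV,LS}.
Restarting a solution at a positive time, where its boundedness permits a continuity
argument, is an idea of Brezis \cite{B} which also underlies \cite{BC,LS}. Testing
against the backward heat kernel, as in Lemma~\ref{lem:max}, goes back to Fujita
\cite{Fuj}. Singular solutions are often obtained as monotone limits of bounded ones;
see for instance \cite{HM}. Our contribution is the shorter route which results from
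proving the pointwise bound for all solutions before constructing any.

\section{Well-Posedness in $L^1$}

\subsection{Preliminaries}

Our standing hypothesis is
\begin{flalign*}
\quad\textbf{(F)}\quad f\colon\R\to\R\text{ is locally Lipschitz continuous and }f(0)=0.&&
\end{flalign*}
We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\R^n)$, and put $Q_T=\R^n\times(0,T)$,
$\phi^+=\max\{\phi,0\}$ and $\phi^-=\min\{\phi,0\}\le0$. The heat semigroup
$S(t)=\e^{t\Delta}$ preserves order, is a contraction on $L^1$ and on $L^\infty$, and
satisfies
\begin{equation}\label{eq:smooth}
\|S(t)\phi\|_\infty\le t^{-n/2}\|\phi\|_1,\qquad t>0.
\end{equation}
If $g\in C([0,T),L^1)$ and $t>0$, then \eqref{eq:smooth} applied to $g(s)-g(0)$ shows that
\begin{equation}\label{eq:limit}
S(t-s)g(s)\to S(t)g(0)\quad\text{pointwise as }s\to0.
\end{equation}
The notion of solution is that of \cite{LS}.

\begin{definition}
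A \emph{classical $L^1$-solution} of \eqref{nhe} on $[0,T)$, or simply a
\emph{solution}, is a function
\[
u\in C([0,T),L^1)\cap L^\infty_{\rm loc}((0,T),L^\infty)\cap C^{2,1}(Q_T)
\]
with $u_t=\Delta u+f(u)$ in $Q_T$ and $u(0)=\phi$.
\end{definition}

We take for granted three textbook facts about \emph{bounded} functions (see, e.g.,
\cite{Fr,QS}). Only the first is used for uniqueness.
\begin{itemize}
\item[(B1)] If $w\in C^{2,1}(\R^n\times[s,t])$ and both $w$ and $h=w_t-\Delta w$ are
bounded, then $w(t)=S(t-s)w(s)+\int_s^tS(t-r)h(r)\dee r$.
\item[(B2)] If $\phi\in L^1\cap L^\infty$, then Picard iteration gives a bounded
$u\in C([0,\tau],L^1)$ satisfying
\begin{equation}\label{eq:VoC}
u(t)=S(t)\phi+\int_0^tS(t-r)f(u(r))\dee r,
\end{equation}
where $\tau>0$ depends only on $f$ and an upper bound for $\|\phi\|_\infty$.
\item[(B3)] A bounded measurable function satisfying \eqref{eq:VoC} solves
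$u_t=\Delta u+f(u)$ classically for $t>0$.
\end{itemize}

The following form of the linear maximum principle is the source of all our estimates.

\begin{lemma}\label{lem:max}
Let $u$ and $v$ be solutions on $[0,T)$. Suppose that $|f(u)-f(v)|\le a(t)|u-v|$ in
$Q_T$, where $a\ge0$ is measurable and locally bounded on $(0,T)$. Then for $0<s<t<T$,
\begin{equation}\label{eq:max}
(u(t)-v(t))^+\le\exp\left(\int_s^ta(r)\dee r\right)S(t-s)(u(s)-v(s))^+ .
\end{equation}
If $a$ is integrable near $0$, this also holds for $s=0$.
\end{lemma}

\begin{proof}
Let $\lambda=\sup_{[s,t]}a$ and $w(r)=\e^{\lambda r}(u(r)-v(r))$. On $\R^n\times[s,t]$
both solutions are bounded and
\[
w_r-\Delta w\le a|w|+\lambda w\le(a+\lambda)w^+ .
\]
By (B1), and since the right-hand side below is non-negative,
\[
w^+(r)\le S(r-s)w^+(s)+\int_s^r(a(\rho)+\lambda)S(r-\rho)w^+(\rho)\dee\rho,
\qquad s\le r\le t.
\]
Apply $S(t-r)$ and evaluate at a point $x$. The bounded function
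$y(r)=[S(t-r)w^+(r)](x)$ then satisfies
$y(r)\le y(s)+\int_s^r(a+\lambda)y\dee\rho$. Gronwall's inequality gives
$y(t)\le y(s)\,\e^{\lambda(t-s)}\exp(\int_s^ta)$, which is \eqref{eq:max} multiplied by
$\e^{\lambda t}$. For the last assertion let $s\to0$ and use \eqref{eq:limit}.
\end{proof}

\subsection{Local Existence}

Define the non-decreasing function $\ell$ by $\ell(0)=0$ and
\[
\ell(s)=\sup_{0<|z|\le s}\frac{|f(z)|}{|z|},\qquad s>0.
\]
For non-decreasing $f$ this is the function $\ell$ of \cite{LS}. As there, existence
will require only
\begin{flalign*}
\quad\textbf{(I1)}\quad\int_1^\infty s^{-p_F}\ell(s)\dee s<\infty.&&
\end{flalign*}
We consider numbers $A>1$, $K>0$ and $T\in(0,\infty]$ for which
\begin{equation}\label{eq:small}
\int_0^T\ell\left(AKt^{-n/2}\right)\dee t<\ln A.
\end{equation}
For $c>0$, the substitution $s=ct^{-n/2}$ gives
\begin{equation}\label{eq:sub}
\int_0^T\ell\left(ct^{-n/2}\right)\dee t
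=\frac2n\,c^{2/n}\int_{cT^{-n/2}}^\infty s^{-p_F}\ell(s)\dee s.
\end{equation}
Thus under \textbf{(I1)} we may fix, for each $K>0$, a time $T_K>0$ such that
\eqref{eq:small} holds with $A=2$ for all $T\le T_K$.

\begin{proposition}[A Priori Bound]\label{prop:bound}
Suppose that \eqref{eq:small} holds and $\|\phi\|_1<K$. Then every solution $u$ of
\eqref{nhe} on $[0,T)$ satisfies
\begin{equation}\label{eq:bound}
AS(t)\phi^-\le u(t)\le AS(t)\phi^+,\qquad 0<t<T.
\end{equation}
In particular $\|u(t)\|_\infty\le AKt^{-n/2}$.
\end{proposition}

\begin{proof}
Take any $s>0$ small enough that $\|u(s)\|_1\le K$, and set
\[
b(t)=\int_s^t\ell(\|u(r)\|_\infty)\dee r,\qquad s\le t<T.
\]
Since $s>0$, the function $b$ is finite and continuous. It is non-decreasing, with
$b(s)=0$. Lemma~\ref{lem:max} for the pairs $(u,0)$ and $(0,u)$ gives
\begin{equation}\label{eq:b}
\e^{b(t)}S(t-s)u(s)^-\le u(t)\le\e^{b(t)}S(t-s)u(s)^+ .
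\end{equation}
Suppose that $b(t_0)=\ln A$ for some $t_0<T$. Then
$\|u(r)\|_\infty\le AK(r-s)^{-n/2}$ on $(s,t_0]$ by \eqref{eq:b} and
\eqref{eq:smooth}, and so
\[
b(t_0)\le\int_s^{t_0}\ell\left(AK(r-s)^{-n/2}\right)\dee r<\ln A,
\]
a contradiction. Hence $\e^{b}<A$ on $[s,T)$. Replace $\e^{b(t)}$ by $A$ in
\eqref{eq:b} and let $s\to0$, using \eqref{eq:limit}.
\end{proof}

\begin{theorem}[Uniform Existence]\label{thm:exist}
If \eqref{eq:small} holds and $\|\phi\|_1<K$, then \eqref{nhe} has a solution $u$ on
$[0,T)$, and $t^{n/2}\|u(t)\|_\infty\to0$ as $t\to0$. In particular, under
\textbf{\textup{(I1)}} this is true for every $K>0$ with $T=T_K$.
\end{theorem}

\begin{proof}
For $j,k\in\mathbb N$ let $u_{jk}$ be the solution given by (B2) and (B3) for the datum
$\phi_{jk}=\max\{-j,\min\{\phi,k\}\}$. While it exists and $t<T$, it is bounded by
$A\|\phi_{jk}\|_\infty$, by Proposition~\ref{prop:bound}. Repeated use of (B2)
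therefore extends it to $[0,T)$. Since $|\phi_{jk}|\le|\phi|$, the same proposition gives
\begin{equation}\label{eq:dom}
|u_{jk}(t)|\le AS(t)|\phi|,\qquad
|f(u_{jk}(t))|\le H(t):=A\,\ell\left(AKt^{-n/2}\right)S(t)|\phi|.
\end{equation}
By Lemma~\ref{lem:max} with $s=0$ and $a$ constant, $u_{jk}$ is non-decreasing in $k$
and non-increasing in $j$. Hence $u=\lim_{j\to\infty}\lim_{k\to\infty}u_{jk}$ exists
at every point of $Q_T$, and it also obeys \eqref{eq:dom}. By \eqref{eq:small},
\[
\int_0^tS(t-r)H(r)\dee r\le(A\ln A)\,S(t)|\phi|<\infty,\qquad
\int_0^T\|H(r)\|_1\dee r\le AK\ln A.
\]
The first bound allows us to take both limits in \eqref{eq:VoC} by dominated
convergence, so $u$ satisfies \eqref{eq:VoC}. The second gives
$f(u)\in L^1((0,T),L^1)$, whence $u\in C([0,T),L^1)$ and $u(0)=\phi$. For each
$s\in(0,T)$ the function $u(s+\cdot)$ is bounded and satisfies \eqref{eq:VoC} with
datum $u(s)$, so $u$ is classical by (B3).

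Finally, $|\phi|\le k+(|\phi|-k)^+$, so \eqref{eq:dom} and \eqref{eq:smooth} give
\[
t^{n/2}\|u(t)\|_\infty\le Akt^{n/2}+A\|(|\phi|-k)^+\|_1 .
\]
Let $t\to0$ and then $k\to\infty$.
\end{proof}

\subsection{Uniqueness}

Recall that $L(s)$ is the Lipschitz constant of $f$ on $[-s,s]$, with $L(0)=0$. For
non-decreasing $f$ this is again the function used in \cite{LS}. The hypothesis for
uniqueness is
\begin{flalign*}
\quad\textbf{(I2)}\quad\int_1^\infty s^{-p_F}L(s)\dee s<\infty.&&
\end{flalign*}
It implies \textbf{(I1)}, because $\ell\le L$. By the substitution in \eqref{eq:sub},
it also implies that $L(ct^{-n/2})$ is integrable near $t=0$ for every $c>0$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume \textbf{\textup{(I2)}}. Let $u$ and $v$ be solutions on any interval $[0,T)$,
with data $\phi$ and $\psi$. Then
\[
q(t):=\int_0^tL\big(\max\{\|u(r)\|_\infty,\|v(r)\|_\infty\}\big)\dee r
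\]
is finite for $0<t<T$, and
\begin{equation}\label{eq:main}
(u(t)-v(t))^+\le\e^{q(t)}S(t)(\phi-\psi)^+ .
\end{equation}
In particular, \eqref{nhe} has at most one solution on $[0,T)$.
\end{theorem}

\begin{proof}
Let $a(r)$ be the integrand in the definition of $q$. It is locally bounded on $(0,T)$,
and $|f(u)-f(v)|\le a|u-v|$. Choose $K>\max\{\|\phi\|_1,\|\psi\|_1\}$. By
Proposition~\ref{prop:bound},
\begin{equation}\label{eq:a}
a(r)\le L\left(2Kr^{-n/2}\right),\qquad 0<r<\min\{T,T_K\}.
\end{equation}
Thus $a$ is integrable near $0$, and \eqref{eq:main} is Lemma~\ref{lem:max} with $s=0$.
If $\phi=\psi$ we obtain $u\le v$, and by symmetry $u=v$.
\end{proof}

\begin{remark}
This completes the proof of \cite[Theorems 2.2 and 2.4]{LS}. For a bounded set
$B\subset L^1$, a common existence time is $T_K$ with any $K>\sup_{\phi\in B}\|\phi\|_1$.
The existence theorem in \cite{LS} is stated for two solutions
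$\underline u\le\overline u$ which may coincide, and we can take both to be $u$.
\end{remark}

\subsection{Continuous Dependence and Comparison}

The remaining local results, \cite[Theorems 2.5 and 2.6]{LS}, now follow quickly.

\begin{corollary}\label{cor:local}
Assume \textbf{\textup{(I2)}}, and let $u$, $v$ and $q$ be as in
Theorem~\ref{thm:unique}.
\begin{itemize}
\item[(a)] \textup{(Continuous Dependence.)} The function $q$ is continuous, $q(0)=0$,
and for $0<t<T$
\[
\|u(t)-v(t)\|_1+t^{n/2}\|u(t)-v(t)\|_\infty\le2\e^{q(t)}\|\phi-\psi\|_1 .
\]
\item[(b)] \textup{(Comparison.)} If $\phi\le\psi$, then $u\le v$ on $[0,T)$.
\item[(c)] \textup{(Maximal Solution.)} For each $\phi\in L^1$, all solutions of
\eqref{nhe} are restrictions of a single solution $u$ on an interval $[0,T_{\max})$.
If $T_{\max}<\infty$, then $\|u(t)\|_1\to\infty$ as $t\to T_{\max}$.
\end{itemize}
\end{corollary}

\begin{proof}
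Adding \eqref{eq:main} to the same inequality with $u$ and $v$ exchanged gives
$|u(t)-v(t)|\le\e^{q(t)}S(t)|\phi-\psi|$, which implies (a) by \eqref{eq:smooth}.
Part (b) is immediate from \eqref{eq:main}.

The first assertion of (c) follows from Theorems~\ref{thm:exist} and
\ref{thm:unique}. If the second failed, there would be $K>0$ and $s<T_{\max}$ with
$\|u(s)\|_1<K$ and $s+T_K>T_{\max}$. The solution on $[0,T_K)$ with datum $u(s)$ agrees
with $u(s+\cdot)$ where both are defined, and so it would extend $u$ beyond $T_{\max}$.
\end{proof}

By \eqref{eq:a}, the estimate in (a) is uniform for $t<T_K$ over all data of norm less
than $K$.

\subsection{Global Solutions}

Since $T=\infty$ is allowed in \eqref{eq:small}, we also recover
\cite[Theorem 2.8]{LS}. The additional hypothesis is
\begin{flalign*}
\quad\textbf{(I3)}\quad\int_0^1s^{-p_F}\ell(s)\dee s<\infty.&&
\end{flalign*}

\begin{corollary}
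Assume \textbf{\textup{(I1)}} and \textbf{\textup{(I3)}}, and let $A>1$. There is a
$\delta>0$ such that, whenever $\|\phi\|_1\le\delta$, problem \eqref{nhe} has a solution
on $[0,\infty)$ satisfying \eqref{eq:bound}, and hence
$\|u(t)\|_\infty\le At^{-n/2}\|\phi\|_1$. Under \textbf{\textup{(I2)}} it is the only
solution.
\end{corollary}

\begin{proof}
By \eqref{eq:sub}, the integral in \eqref{eq:small} with $T=\infty$ is a finite
constant times $(AK)^{2/n}$. So \eqref{eq:small} holds for some small $K$. Take
$\delta=K/2$ and apply Proposition~\ref{prop:bound} and Theorems~\ref{thm:exist} and
\ref{thm:unique}.
\end{proof}

\section{Concluding remarks}

Dropping monotonicity admits source terms covered by neither \cite{LS} nor the $L^1$
theory of \cite{BC,W80}.

\begin{example}
Let $f(u)=|u|^{p_F}[\ln(\e+|u|)]^{-\beta}$ with $\beta>1$. This function is not
monotone, and it grows faster than $|u|^p$ for every $p<p_F$. Differentiation gives
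$L(s)\le Cs^{2/n}(\ln s)^{-\beta}$ for large $s$. Hence \textbf{(I2)} holds, and
\eqref{nhe} is well-posed in $L^1$ and obeys the comparison principle.
\end{example}

Proposition~\ref{prop:bound} also gives information when only \textbf{(I1)} is assumed.
Together with Lemma~\ref{lem:max} at positive times, it shows that every solution with
$\phi\ge0$ is non-negative, and that $u=0$ is the only solution with $\phi=0$. Both
conclusions fail for $f(u)=|u|^{2/n}u$ \cite{T}, for which the integral in
\textbf{(I1)} diverges logarithmically. Our argument does not decide whether
\textbf{(I1)} alone gives uniqueness for all data in $L^1$.

\begin{thebibliography}{99}

\bibitem{B}
H.~Brezis.
Remarks on the preceding paper by M.~Ben-Artzi ``Global solutions of two-dimensional
Navier--Stokes and Euler equations''.
Arch. Rational Mech. Anal., 128 (1994), 359--360.

\bibitem{BC}
H.~Brezis and T.~Cazenave.
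A nonlinear heat equation with singular initial data.
J. Anal. Math., 68 (1996), 277--304.

\bibitem{CZ}
C.~Celik and Z.~Zhou.
No local $L^1$ solution for a nonlinear heat equation.
Comm. Partial Differential Equations, 28 (2003), 1807--1831.

\bibitem{Fr}
A.~Friedman.
Partial Differential Equations of Parabolic Type.
Prentice-Hall, Englewood Cliffs, 1964.

\bibitem{FHL}
Y.~Fujishima, K.~Hisa and R.~Laister.
Well-posedness of heat equations with nonlinearities of arbitrarily rapid growth.
arXiv:2504.06104 (2025).

\bibitem{Fuj}
H.~Fujita.
On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$.
J. Fac. Sci. Univ. Tokyo Sect. I, 13 (1966), 109--124.

\bibitem{HM}
K.~Hisa and Y.~Miyamoto.
Non-uniqueness of positive solutions for supercritical semilinear heat equations
without scale invariance.
arXiv:2510.27098 (2025).

\bibitem{LRSV}
R.~Laister, J.C.~Robinson, M.~Sier\.z\k{e}ga and A.~Vidal-L\'opez.
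A complete characterisation of local existence for semilinear heat equations in
Lebesgue spaces.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 33 (2016), 1519--1538.

\bibitem{LS}
R.~Laister and M.~Sier\.z\k{e}ga.
Well-posedness of semilinear heat equations in $L^1$.
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 37 (2020), 709--725.
Theorem numbers refer to arXiv:1911.10530.

\bibitem{QS}
P.~Quittner and P.~Souplet.
Superlinear Parabolic Problems. Blow-up, Global Existence and Steady States
(2nd edition).
Birkh\"auser, 2019.

\bibitem{RS}
J.C.~Robinson and M.~Sier\.z\k{e}ga.
Supersolutions for a class of semilinear heat equations.
Rev. Mat. Complut., 26 (2013), 341--360.

\bibitem{T}
B.T.~Torebek.
Nonuniqueness and failure of positivity preservation for doubly critical semilinear
heat equations.
arXiv:2610.40315 (2026).

\bibitem{W79}
F.B.~Weissler.
Semilinear evolution equations in Banach spaces.
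J. Funct. Anal., 32 (1979), 277--296.

\bibitem{W80}
F.B.~Weissler.
Local existence and nonexistence for semilinear parabolic equations in $L^p$.
Indiana Univ. Math. J., 29 (1980), 79--102.

\bibitem{W81}
F.B.~Weissler.
Existence and nonexistence of global solutions for a semilinear heat equation.
Israel J. Math., 38 (1981), 29--40.

\end{thebibliography}

\end{document}
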